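\documentclass[11pt,a4paper]{article}

\usepackage[a4paper,margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\pf}{\noindent\textit{Proof.}\ }

\begin{document}

\title{Matroidal Term Rank Augmentation: A Short Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of B\'erczi and Frank tells when a bipartite graph can be augmented, with prescribed degrees, to a simple bipartite graph that covers a positively intersecting supermodular function in a matroidal sense. It yields the matroidal and the augmentation forms of Ryser's max term rank formula, and it was derived from the supermodular arc-covering theorem of Frank and Jord\'an. Here we give a short proof that uses no min-max theorem. The new edges are added one by one, and simplicity follows from a count at the end.
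\end{abstract}

\section{Introduction}

The max term rank theorem of Ryser \cite{Ryser} determines how large a matching can be in a simple bipartite graph (bigraph) with prescribed degrees. B\'erczi and Frank \cite{BF1} showed that this question is an instance of covering a supermodular function by a simple bigraph. In \cite{BF2} they allowed, in addition, an initial bigraph whose edges must be kept, and a matroid whose rank function measures the sets of neighbours. The resulting characterization, Theorem~\ref{thm:main} below, is the main result of \cite{BF2}.

The proof in \cite{BF2} is a reduction to the arc-covering theorem of Frank and Jord\'an \cite{FJ}, which is itself proved by induction, uncrossing and Dilworth's theorem. The covering requirement and the degrees in one colour class $T$ are first encoded in a set-function. This function is then raised on certain sets to encode the degrees in the other class $S$, and is shown to retain a weaker form of supermodularity. Much of the remaining work goes into analysing an optimal dual family, whose members are of three types. Later Gao and Yang \cite{GY} proved theorems on completing arborescences under lower and upper bounds on the root degrees, using arc-by-arc augmentation and a partial order on subpartitions. They note, omitting the details, that their argument carries over to matroidal coverings with degree bounds on $S$, and in this way they recover \cite[Theorem~3]{BF2}.

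In the present paper Theorem~\ref{thm:main} is proved from first principles, by an argument shorter than the reduction in \cite{BF2} alone. The idea is to leave the degrees in $S$ out of the set-function and to use them as weights in a single inequality, \eqref{eq:load} below. Any two sets meeting in $T$ can then be uncrossed, and an uncrossed family is handled by removing its minimal members. The arc-covering theorem, Dilworth's theorem, the second set-function and the analysis of its dual families are all avoided.

Two ingredients come from earlier work. Our set-function $p$ is essentially the function $p_0$ of \cite{BF2}, where its supermodularity was also observed; we include the short verification. The device of taking one obstruction for each candidate edge, pooling these obstructions and uncrossing the result is that of Frank and Jord\'an \cite{FJ}, and a related argument appears in Lov\'asz's proof \cite{Lovasz} of the Lucchesi--Younger theorem.

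\subsection{Notions and notation}

Our terminology mostly follows \cite{BF1,BF2}. Let $S$ and $T$ be disjoint non-empty finite sets and let $V:=S\cup T$. For $U\subseteq V$, write $U_S:=U\cap S$ and $U_T:=U\cap T$. Set-functions are integer-valued and vanish on the empty set. A {\bf family} may contain several copies of a set, and its members are always counted with multiplicity. For a function $m$ on nodes and a set-function $p$, let $\widetilde m(X):=\sum_{v\in X}m(v)$ and $\widetilde p(\F):=\sum_{U\in\F}p(U)$. A {\bf subpartition} of a set is a possibly empty family of disjoint non-empty subsets.

Two subsets of $V$ {\bf meet in $T$} if they share a node of $T$. A family is {\bf $T$-disjoint} if no two of its members meet in $T$. A set-function $p_T$ on $T$ is {\bf positively intersecting supermodular} if
$$p_T(Z)+p_T(Z')\le p_T(Z\cap Z')+p_T(Z\cup Z')$$
whenever $Z\cap Z'\ne\emptyset$, $p_T(Z)>0$ and $p_T(Z')>0$.

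Every bigraph has colour classes $S$ and $T$, and may have parallel edges unless it is called simple. In the notation $st$ for an edge, $s\in S$ and $t\in T$. The edge $st$ {\bf enters} $U\subseteq V$ if $s\notin U$ and $t\in U$. In a bigraph $G$, the degree of $v$ is $d_G(v)$, the number of edges between $X\subseteq S$ and $Y\subseteq T$ is $d_G(X,Y)$, and the set of neighbours of $Y$ is $\Gamma_G(Y)$. The {\bf bipartite complement} of a simple bigraph consists of the edges $st$ missing from it.

\section{Augmentation under a matroid constraint}

A {\bf degree-specification} is a pair of functions $m_S:S\to\mathbf{Z}_+$ and $m_T:T\to\mathbf{Z}_+$, and a bigraph {\bf fits} it if these functions give its degrees. For a matroid $M_S$ on $S$ with rank function $r_S$, a bigraph $G$ {\bf $M_S$-covers} $p_T$ if $r_S(\Gamma_G(Z))\ge p_T(Z)$ for all $Z\subseteq T$.

\subsection{Degree-specification on both sides}

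\begin{theorem}[B\'erczi and Frank {\cite[Theorem 2]{BF2}}]\label{thm:main}
Let $H_0$ be a simple bigraph with bipartite complement $G_0$, let $M_S=(S,r_S)$ be a matroid, and let $p_T$ be a positively intersecting supermodular function on $T$. Let $(m_S,m_T)$ be a degree-specification with $\widetilde m_S(S)=\widetilde m_T(T)=\gamma$. A bigraph $G$ fitting $(m_S,m_T)$, such that $G^+:=G+H_0$ is simple and $M_S$-covers $p_T$, exists if and only if
\begin{equation}\label{eq:cond}
\widetilde m_S(X)+\widetilde m_T(Y)-d_{G_0}(X,Y)+\sum_{Z\in\mathcal T}\bigl[p_T(Z)-r_S(X\cup\Gamma_{H_0}(Z))\bigr]\le\gamma
\end{equation}
for all $X\subseteq S$, all $Y\subseteq T$ and all subpartitions $\mathcal T$ of $T-Y$.
\end{theorem}

\pf Necessity. Exactly $\gamma-\widetilde m_S(X)$ edges of $G$ have an end in $S-X$. As $G$ is a subgraph of $G_0$, at least $\widetilde m_T(Y)-d_{G_0}(X,Y)$ of them end in $Y$. For $Z\in\mathcal T$, the number $d_G(S-X,Z)$ of those ending in $Z$ satisfies
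$$p_T(Z)\le r_S(\Gamma_{G^+}(Z))\le r_S(X\cup\Gamma_{H_0}(Z))+d_G(S-X,Z).$$
Since $Y$ and the members of $\mathcal T$ are disjoint, \eqref{eq:cond} follows.

\medskip

Sufficiency. For $U\subseteq V$, let
\begin{equation}\label{eq:p}
p(U):=\begin{cases}
\max\{p_T(U_T)-r_S(U_S),\ m_T(t)+d_{H_0}(t)-|U_S|\} & \text{if $U_T=\{t\}$,}\\
p_T(U_T)-r_S(U_S) & \text{if $|U_T|\ne1$.}
\end{cases}
\end{equation}
This function stays fixed throughout the proof.

\begin{claim}\label{cl:super}
If $U$ and $W$ meet in $T$ and $p(U),p(W)>0$, then $p(U)+p(W)\le p(U\cap W)+p(U\cup W)$.
\end{claim}

\pf If both $p(U)$ and $p(W)$ are given by the expression $p_T-r_S$, then $p_T(U_T)$ and $p_T(W_T)$ are positive, and the inequality follows from the supermodularity of $p_T$ and the submodularity of $r_S$. Otherwise, by symmetry, $W_T=\{t\}\subseteq U_T$ and $p(W)=m_T(t)+d_{H_0}(t)-|W_S|$. Then $W-U\subseteq S$ and $p(U\cap W)\ge p(W)+|W-U|$. Adding a node of $S$ to a set lowers $p$ by at most one, so $p(U\cup W)\ge p(U)-|W-U|$. $\bullet$

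\medskip

For a bigraph $H$, call a set $U\subseteq V$ {\bf $H$-closed} if $U_T\ne\emptyset$ and no edge of $H$ enters $U$. For a family $\F$ and a node $s\in S$, let
$$h_\F(s):=\max_{t\in T}\ \bigl(\text{the number of members of $\F$ entered by $st$}\bigr).$$
For $m:S\to\mathbf{Z}_+$, write $m\cdot h_\F:=\sum_{s\in S}m(s)h_\F(s)$. We call the pair $(H,m)$ {\bf admissible} if
\begin{equation}\label{eq:load}
\widetilde p(\F)\le m\cdot h_\F
\end{equation}
for every $T$-disjoint family $\F$ of $H$-closed sets. One should think of $H$ as the bigraph built so far, of $m(s)$ as the number of edges still to be added at $s$, and of $p(U)$ as a lower bound on the number of these edges that must enter the $H$-closed set $U$.

\begin{claim}\label{cl:start}
The pair $(H_0,m_S)$ is admissible.
\end{claim}

\pf Let $\F$ be a $T$-disjoint family of $H_0$-closed sets, and let $X$ consist of the nodes of $S$ lying in all of its members. Then $h_\F$ is $0$ on $X$ and $1$ on $S-X$, so $m_S\cdot h_\F=\gamma-\widetilde m_S(X)$. Each $U\in\F$ includes $X\cup\Gamma_{H_0}(U_T)$. Hence either
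$$p(U)\le p_T(U_T)-r_S(X\cup\Gamma_{H_0}(U_T)),$$
in which case we put $U_T$ into $\mathcal T$, or else $U_T=\{t\}$ and
$$p(U)\le m_T(t)+d_{H_0}(t)-|X\cup\Gamma_{H_0}(t)|=m_T(t)-d_{G_0}(X,t),$$
in which case we put $t$ into $Y$. Now $\mathcal T$ is a subpartition of $T-Y$, and \eqref{eq:cond} gives $\widetilde p(\F)\le\gamma-\widetilde m_S(X)$. $\bullet$

\begin{lemma}\label{lem:all}
If $(H,m)$ is admissible, then \eqref{eq:load} holds for every family $\F$ of $H$-closed sets.
\end{lemma}

\pf Take a counterexample $\F$ with the fewest members and, subject to this, with $\sum_{U\in\F}|U|^2$ largest. Then $\F$ is non-empty, and $p$ is positive on its members, since a member with $p(U)\le0$ could be deleted.

Suppose that two members $U,W$ meet in $T$ and neither includes the other. Replace them by $U\cap W$ and $U\cup W$. Every edge enters at most as many of the two new sets as of the two old ones, so the new sets are $H$-closed and $h_\F$ does not increase. By Claim~\ref{cl:super}, $\widetilde p(\F)$ does not decrease. But the sum of squares grows, a contradiction. Thus any two members meeting in $T$ are comparable.

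Let $\K$ consist of one copy of each inclusionwise minimal member of $\F$, and let $\F'$ be the rest of $\F$. Then $\K$ is $T$-disjoint, and in particular $h_\K\le1$. We show that
$$h_\K(s)+h_{\F'}(s)\le h_\F(s)\quad\text{for every $s\in S$.}$$
This is clear if $h_{\F'}(s)=0$. Otherwise take $h_{\F'}(s)$ members of $\F'$ entered by one edge $st$. They form a chain, whose smallest set includes some $U\in\K$. For $t'\in U_T$, the edge $st'$ enters $U$ as well as every set of the chain, and so $h_\F(s)\ge 1+h_{\F'}(s)$, as needed.

Inequality \eqref{eq:load} holds for $\K$ by admissibility and for $\F'$ by the choice of $\F$. Adding the two shows that it holds for $\F$, a contradiction. $\bullet$

\begin{lemma}\label{lem:step}
Let $(H,m)$ be admissible, let $m(s)>0$, and let $m'$ arise from $m$ by lowering $m(s)$ by one. Then $(H+st,m')$ is admissible for some $t\in T$.
\end{lemma}

\pf If not, then for each $t\in T$ there is a $T$-disjoint family $\F_t$ of $(H+st)$-closed sets with $\widetilde p(\F_t)\ge m'\cdot h_{\F_t}+1$. Let $\F$ be the union of these $|T|$ families, with multiplicities added. Its members are $H$-closed, and $h_\F\le\sum_t h_{\F_t}$. Each edge $st$ enters at most one member of each of the families, and no member of $\F_t$. Hence $h_\F(s)<|T|$, and
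$$\widetilde p(\F)\ \ge\ m'\cdot h_\F+|T|\ >\ m'\cdot h_\F+h_\F(s)\ =\ m\cdot h_\F,$$
contrary to Lemma~\ref{lem:all}. $\bullet$

\medskip

Start from $(H_0,m_S)$ and apply Lemma~\ref{lem:step} $\gamma$ times. The added edges form a bigraph $G$ with $d_G(s)=m_S(s)$ for all $s\in S$, and $(G^+,0)$ is admissible for $G^+=G+H_0$. Applying \eqref{eq:load} to one-member families, we get $p(Z\cup\Gamma_{G^+}(Z))\le0$ for every non-empty $Z\subseteq T$. By \eqref{eq:p}, this shows that $G^+$ $M_S$-covers $p_T$ and that
\begin{equation}\label{eq:count}
m_T(t)+d_{H_0}(t)\ \le\ |\Gamma_{G^+}(t)|\ \le\ d_G(t)+d_{H_0}(t)\quad\text{for every $t\in T$.}
\end{equation}
Both $m_T$ and $d_G$ sum to $\gamma$ over $T$, so equality holds throughout \eqref{eq:count}. Therefore $d_G(t)=m_T(t)$ for all $t\in T$, and $G^+$ has no parallel edges. $\bullet$ $\bullet$

\subsection{A variation: lower bounds on \texorpdfstring{$T$}{T}}

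The assumption $\widetilde m_T(T)=\gamma$ was used only after \eqref{eq:count}. Without it, $m_T$ acts as a lower bound. The case $m_T\equiv0$ of the next statement is the version with degrees specified only on $S$, which is stated in \cite{BF2} with its proof omitted.

\begin{theorem}\label{thm:lower}
Let $H_0$, $G_0$, $M_S$ and $p_T$ be as in Theorem~\ref{thm:main}, let $m_S:S\to\mathbf{Z}_+$ and $m_T:T\to\mathbf{Z}_+$ be arbitrary, and let $\gamma:=\widetilde m_S(S)$. A bigraph $G$ with $d_G=m_S$ on $S$ and $d_G\ge m_T$ on $T$, such that $G^+=G+H_0$ is simple and $M_S$-covers $p_T$, exists if and only if all the inequalities \eqref{eq:cond} hold and $m_S(s)+d_{H_0}(s)\le|T|$ for every $s\in S$.
\end{theorem}

\pf The last condition is forced by simplicity, and the necessity of \eqref{eq:cond} follows as before. Conversely, the proof above provides a bigraph $G$ with $d_G=m_S$ on $S$ for which $G^+$ $M_S$-covers $p_T$ and \eqref{eq:count} holds. If an edge $st$ of $G$ is parallel to another edge of $G^+$, then $s$ has a non-neighbour $t'\in T$ in $G^+$, because $d_{G^+}(s)\le|T|$. Replace this edge by $st'$. The degrees in $S$ are unchanged, no adjacency is lost, and one is gained. Repeating this makes $G^+$ simple, and \eqref{eq:count}, which remains valid, gives $d_G\ge m_T$ on $T$. $\bullet$

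\section{Max term rank with two matroids}

For completeness, we recall how B\'erczi and Frank \cite{BF2} pass from Theorem~\ref{thm:main} to their extension of Ryser's theorem. Let $M_S=(S,r_S)$ and $M_T=(T,r_T)$ both have rank $\ell$. A {\bf basis matching} is a matching of $\ell$ edges whose ends form a basis of $M_S$ and a basis of $M_T$. Write $x^+:=\max\{x,0\}$.

\begin{theorem}[Brualdi \cite{Brualdi}]\label{thm:Brualdi}
A bigraph has a basis matching if and only if $r_S(X')+r_T(Y')\ge\ell$ for all $X'\subseteq S$ and $Y'\subseteq T$ such that every edge has an end in $X'\cup Y'$.
\end{theorem}

\begin{theorem}[B\'erczi and Frank \cite{BF2}]
Let $H_0$, $G_0$, $(m_S,m_T)$ and $\gamma$ be as in Theorem~\ref{thm:main}. A bigraph $G$ fitting $(m_S,m_T)$, such that $G+H_0$ is simple and has a basis matching, exists if and only if
\begin{equation}\label{eq:rank}
\widetilde m_S(X)+\widetilde m_T(Y)-d_{G_0}(X,Y)+\bigl(\ell-r_S(X')-r_T(Y')\bigr)^+\le\gamma
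\end{equation}
for all $X\subseteq X'\subseteq S$ and $Y\subseteq Y'\subseteq T$ such that every edge of $H_0$ has an end in $X'\cup Y'$.
\end{theorem}

\pf The function $p_T(Z):=\ell-r_T(T-Z)$ is supermodular. By Theorem~\ref{thm:Brualdi}, with $Z=T-Y'$, a bigraph has a basis matching exactly when it $M_S$-covers $p_T$. So by Theorem~\ref{thm:main} it is enough to show that conditions \eqref{eq:cond} and \eqref{eq:rank} are equivalent.

Merging two members of $\mathcal T$ does not decrease the left-hand side of \eqref{eq:cond}, because $p_T$ is superadditive on disjoint sets and $r_S$ is subadditive. Hence only $\mathcal T=\emptyset$ and $\mathcal T=\{Z\}$ need to be considered. The first case is \eqref{eq:rank} with $Y'=T$. For non-empty $Z\subseteq T-Y$, the two cases together are \eqref{eq:rank} with $Y'=T-Z$ and $X'=X\cup\Gamma_{H_0}(Z)$. This $X'$ is the smallest one permitted for the given $X$ and $Y'$, so the other instances of \eqref{eq:rank} follow from the monotonicity of $r_S$. $\bullet$

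\end{document}
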